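\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\cA{\mathcal{A}}
\def\loc{\mathrm{loc}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\inner}[1]{\left\langle{#1}\right\rangle}

\begin{document}

\title[Rigidity of variations of K\"ahler-Einstein metrics]{Rigidity of variations of K\"ahler-Einstein metrics on pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the case of equality in the plurisubharmonic variation of complete K\"ahler-Einstein metrics. A pseudoconvex family of bounded domains over a disc is a holomorphic product if and only if the K\"ahler-Einstein potential is harmonic along a single holomorphic section. The slices may have any dimension and any boundary. The main step is to establish Schumacher's equation for arbitrary pseudoconvex families, whose geodesic curvature is only a measure. As applications we characterize the domains biholomorphic to balanced domains by one numerical equality, and we prove a linearization theorem for neighborhoods of compact curves and a splitting theorem for families over the plane.
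\end{abstract}

\maketitle

\section{Introduction}

Let $U$ be a domain in $\CC$, let $(z,s)$ be the coordinates of $\CC^n\times U$, where $n\ge1$, and let $\pi$ be the projection to $U$. By a \emph{pseudoconvex family} over $U$ we mean a pseudoconvex domain $D\subset\CC^n\times U$ whose slices $D_s=\{z:(z,s)\in D\}$ are nonempty, connected, and bounded locally uniformly in $s$. Nothing is assumed about the boundary. A \emph{section} is a holomorphic map $\sigma:U\to\CC^n$ with $\sigma(s)\in D_s$ for every $s$.

By the theorems of Cheng-Yau and Mok-Yau (\cite{CY,MY}), each slice carries exactly one complete K\"ahler-Einstein metric with Ricci curvature $-(n+1)$. It is the complex Hessian of a function $h(\cdot,s)$ satisfying
\begin{equation}\label{E:KE}
\det(h_{\alpha\bar\beta})=e^{(n+1)h}.
\end{equation}
Choi (\cite{Choi1,Choi2}) and Tsuji (\cite{Tsuji}) proved that $h$ is plurisubharmonic on $D$. This is a nonlinear counterpart of the results of Maitani-Yamaguchi and Berndtsson on the Bergman kernel (\cite{MaY,Ber}). The positivity of $H=\sqrt{-1}\partial\bar\partial h$ has since been studied in other settings (\cite{ChoiYoo,DT}).

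The purpose of this paper is to find out when this positivity degenerates. If $h$ is smooth, degeneracy is expressed through the horizontal lift and the geodesic curvature,
\begin{equation}\label{E:def}
v_H=\frac{\partial}{\partial s}-h_{s\bar\beta}h^{\bar\beta\alpha}\frac{\partial}{\partial z^\alpha},
\qquad
c(H)=h_{s\bar s}-h_{s\bar\beta}h^{\bar\beta\alpha}h_{\alpha\bar s}.
\end{equation}
In \cite{Choi2} it is shown that a smooth family of strongly pseudoconvex domains is locally trivial if $c(H)\equiv0$ and $n\ge3$. The proof rests on the boundary asymptotics of $h$, and this is the reason for both the smoothness assumption and the restriction on $n$. Related triviality theorems for Bergman kernels, again for smooth families, are in \cite{MaY,XW}.

For a general pseudoconvex family there are no boundary asymptotics. The topology of the slices may change, and $h$ need not be continuous in $s$. We shall see that \eqref{E:def} nevertheless defines a locally square integrable vector field $v_H$, smooth on almost every slice, and a positive measure $c(H)$. Our main theorem needs information along one curve only.

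\begin{theorem}\label{T:main}
Let $D$ be a pseudoconvex family over a simply connected domain $U$, and let $s_0\in U$. The following are equivalent.
\begin{itemize}
\item[(i)] The function $h(\sigma(s),s)$ is harmonic for some section $\sigma$.
\item[(ii)] The geodesic curvature $c(H)$ vanishes.
\item[(iii)] There is a biholomorphism $\Phi:D_{s_0}\times U\to D$ commuting with the projections to $U$.
\end{itemize}
If $\sigma$ is as in {\rm(i)}, then $\Phi$ can be chosen to map $\{\sigma(s_0)\}\times U$ onto the graph of $\sigma$.
\end{theorem}

Behind this is a quantitative form of the theorem of Choi and Tsuji. For a section $\sigma$, consider the positive measure
\[
\mu_\sigma=\frac{\partial^2}{\partial s\,\partial\bar s}\,h(\sigma(s),s)
\]
on $U$. Write $\lambda$ for Lebesgue measure, $\Delta=h^{\bar\beta\alpha}\partial_\alpha\partial_{\bar\beta}$, and $dV_s=e^{(n+1)h}d\lambda(z)$. Let $G_s$ be the minimal positive Green function of $n+1-\Delta$ on $D_s$ with respect to $dV_s$, and let $\bar\partial v_H$ be the Kodaira-Spencer form, that is, the $\bar\partial$ of $v_H$ along the slice.

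\begin{theorem}\label{T:estimate}
For every pseudoconvex family $D$ and every section $\sigma$,
\begin{equation}\label{E:estimate}
\mu_\sigma\ge\Big(\big|v_H-\sigma_*\tfrac{\partial}{\partial s}\big|^2(\sigma(s),s)
+\int_{D_s}G_s(\sigma(s),\cdot)\abs{\bar\partial v_H}^2dV_s\Big)\lambda .
\end{equation}
Moreover, for every compact set $K\subset D$ there is a constant $C$ such that
\begin{equation}\label{E:Harnack}
\pi_*\big(c(H)|_K\big)\le C\mu_\sigma .
\end{equation}
\end{theorem}

The right side of \eqref{E:estimate} is absolutely continuous. This suggests that the singular part of $\mu_\sigma$ cannot deform the slices, which is made precise by the next theorem. It shows that, in the absence of symmetry, vanishing of the curvature \emph{almost everywhere} already forces triviality.

\begin{theorem}\label{T:singular}
Suppose that $\mu_\sigma$ is singular with respect to Lebesgue measure. Then all the pointed slices $(D_s,\sigma(s))$ are biholomorphic. Furthermore, either $\mu_\sigma=0$, or each slice admits an effective holomorphic circle action fixing $\sigma(s)$.
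\end{theorem}

We give three applications. The families which occur in them are not smooth in general, and in each case we have control along one section only.

The first concerns a single bounded pseudoconvex domain $\Omega\subset\CC^n$. Let $h_\Omega$ be its K\"ahler-Einstein potential, and let $g$ be its pluricomplex Green function with pole at $p\in\Omega$. The Azukawa indicatrix at $p$ is the bounded balanced pseudoconvex domain
\[
I=\Big\{z\in\CC^n:\limsup_{s\to0}\big(g(p+sz)-\log\abs s\big)<0\Big\}.
\]

\begin{corollary}\label{C:Riemann}
We have $h_I(0)\le h_\Omega(p)$. Equality holds if and only if there is a biholomorphism from $\Omega$ onto a bounded balanced domain which takes $p$ to the origin.
\end{corollary}

For $n=1$ this is the classical comparison of the logarithmic capacity with the Poincar\'e metric, with equality exactly for simply connected domains. The idea of deforming $\Omega$ to $I$ through the sublevel sets of $g$ comes from the work of B\l ocki-Zwonek and Berndtsson-Lempert on the Suita conjecture (\cite{BZ,BL}).

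\begin{corollary}\label{C:linear}
Let $Y\to S$ be a holomorphic submersion onto a compact Riemann surface, and let $\Sigma\subset Y$ be the image of a holomorphic section, with normal bundle $N$ of nonnegative degree. Then $\Sigma$ has arbitrarily small locally pseudoconvex neighborhoods if and only if $N$ is unitary flat and the germ of $Y$ along $\Sigma$ is isomorphic over $S$ to the germ of $N$ along its zero section.
\end{corollary}

Linearization theorems of this kind go back to Arnold and Ueda; see \cite{Arnold,Ueda,Koike}. There the small divisors are controlled by a Diophantine condition. In Corollary~\ref{C:linear}, where a fibration is given, pseudoconvexity takes the place of that condition in every codimension.

\begin{corollary}\label{C:splitting}
Let $D$ be a pseudoconvex family over $\CC$ with a section $\sigma$. Suppose that for each $s$ there is a holomorphic map $T_s$ from the unit ball of $\CC^n$ to $D_s$ such that $T_s(0)=\sigma(s)$ and
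\[
\liminf_{s\to\infty}\frac{\log\abs{\det T_s'(0)}}{\log\abs s}\ge0 .
\]
Then $D$ is biholomorphic over $\CC$ to $D_0\times\CC$.
\end{corollary}

No regularity of $T_s$ in $s$ is required here.

Our starting point is the equation $-\Delta c(H)+(n+1)c(H)=|\bar\partial v_H|^2$, found by Schumacher for smooth families (\cite{Sch}) and used in \cite{Choi1,Choi2}. We show that it holds for every pseudoconvex family when it is tested against functions of class $W^{1,2}$ in $s$. This class of test functions is large enough to contain the regularized Green functions of the slices, although these may be discontinuous in $s$. The known sign of $c(H)$ then takes the place of a boundary condition. Finally, the flow of $v_H$ is controlled by the completeness of the slices. Thus the whole argument takes place in the interior of $D$.

Greek indices run from $1$ to $n$, repeated indices are summed, and subscripts $\alpha,\bar\beta,s,\bar s$ on a function denote derivatives. Norms of tensors are taken in the K\"ahler-Einstein metric of the slice. A $z$-derivative is a derivative of any order, including zero, in $z$ and $\bar z$.

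\section{Preliminaries}\label{S:prelim}

\subsection{K\"ahler-Einstein metrics on bounded pseudoconvex domains}
We use the following facts about bounded pseudoconvex domains in $\CC^n$. They come from the construction in \cite{CY,MY} and from the Schwarz lemmas in \cite{Yau,MY}.
\begin{itemize}
\item[(a)] If $F:\Omega\to\Omega'$ is holomorphic, then
\[
h_{\Omega'}\circ F+\tfrac1{n+1}\log\abs{\det F'}^2\le h_\Omega,
\]
with equality if $F$ is biholomorphic.
\item[(b)] If pseudoconvex domains $\Omega_j$ increase to $\Omega$, then $h_{\Omega_j}$ decreases to $h_\Omega$.
\item[(c)] If $\Omega\subset\{\abs z<R\}$, then the eigenvalues of the complex Hessian of $h_\Omega$ have a positive lower bound depending only on $n$ and $R$.
\end{itemize}

\begin{lemma}\label{L:interior}
Fix $R>0$ and balls $B'\Subset B''\Subset B$. For pseudoconvex domains $\Omega$ with $B\subset\Omega\subset\{\abs z<R\}$, the metric is uniformly equivalent to the Euclidean metric on $B''$, and $h_\Omega$ is uniformly bounded in $C^k(B'')$ for each $k$. For two such domains,
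\[
\norm{h_\Omega-h_{\Omega'}}_{C^k(B')}\le C_k\norm{h_\Omega-h_{\Omega'}}_{L^2(B'')}.
\]
\end{lemma}

\begin{proof}
The eigenvalues of the complex Hessian are bounded below by (c). By (a) and \eqref{E:KE}, their product is bounded above on compact subsets of $B$. So the eigenvalues and $h_\Omega$ itself are bounded on both sides there, and $h_\Omega$ is locally bounded in $C^1$. The interior $C^{2,\alpha}$ estimate for complex Monge-Amp\`ere equations with bounded Laplacian and positive H\"older right side (\cite{YW}), followed by the Schauder estimates, bounds all derivatives.

The difference $u=h_\Omega-h_{\Omega'}$ satisfies $a^{\bar\beta\alpha}u_{\alpha\bar\beta}=(n+1)u$, where $a^{\bar\beta\alpha}$ is the average over $t\in[0,1]$ of the inverse complex Hessian of $th_\Omega+(1-t)h_{\Omega'}$. This equation is uniformly elliptic, and all derivatives of its coefficients are uniformly bounded. The last assertion is the interior estimate for it.
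\end{proof}

\begin{lemma}\label{L:limit}
Let $\Omega$, $\Omega'$ and $\Omega_j$ be uniformly bounded pseudoconvex domains containing $0$. Suppose that each compact subset of $\Omega$ lies in $\Omega_j$ for large $j$, and that $h_{\Omega_j}\to h_\Omega$ on a dense subset of $\Omega$. If every $(\Omega_j,0)$ is biholomorphic to $(\Omega',0)$, then so is $(\Omega,0)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:interior}, the metrics converge smoothly on compact subsets of $\Omega$. The biholomorphisms $\Psi_j:(\Omega_j,0)\to(\Omega',0)$ are isometries. Hence they send a given compact subset of $\Omega$ into a fixed closed metric ball of $\Omega'$, which is compact. A subsequence converges to a holomorphic local isometry $\Psi:\Omega\to\Omega'$. It is injective by Hurwitz's theorem, and it is a covering map because $\Omega$ is complete.
\end{proof}

\subsection{Regularity in the base direction}
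From now on $D$ is a pseudoconvex family. The only global information we need about $\partial D$ is contained in the following result and in the completeness of the slices.

\begin{theorem}[{\cite[Corollary 1.2]{Choi2}, \cite{Tsuji}}]\label{T:psh}
The function $h$ is plurisubharmonic on $D$.
\end{theorem}

The case $n=1$ follows from the case $n=2$ by multiplying each slice by a fixed disc.

\begin{remark}\label{R:connected}
Connectedness of the slices is not a real restriction. Let $D$ be a bounded pseudoconvex open set containing the graph of $\sigma$, and let $D'$ be the union of the components of the slices which meet this graph. Then $D'$ is open. If $B\times U'\subset D$ is a product of a ball and a disc, then $D'\cap(B\times U')$ is the product of $B$ and an open subset of $\CC$. So $D'$ is locally Stein in $D$, and it is a pseudoconvex family by the theorem of Docquier and Grauert (\cite{DG}).
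\end{remark}

\begin{definition}
For an open set $W\subset\CC^n\times\CC$, let $\cA(W)$ be the space of Borel functions on $W$ which are smooth in $z$ for every $s$, and whose $z$-derivatives are all locally bounded and in $W^{1,2}_\loc(W)$. Let $\cA_c$ be the space of compactly supported elements of $\cA(D)$.
\end{definition}

The space $\cA(W)$ is closed under products, $z$-derivatives and composition with smooth functions, and the product and chain rules hold in it. If $f\in\cA(W)$, then all $z$-derivatives of $f_s$ are in $L^2_\loc$. By the theorems of Fubini and Sobolev, $f_s$ has a representative which is smooth in $z$ for almost every $s$, and
\begin{equation}\label{E:L2}
\int_{U'}\norm{f_s(\cdot,s)}^2_{C^k(B)}d\lambda(s)<\infty
\end{equation}
whenever $B\times U'\Subset W$. We always use this representative, and likewise for $f_{\bar s}$.

\begin{lemma}\label{L:Sobolev}
The functions $h$ and $h^{\bar\beta\alpha}$ belong to $\cA(D)$. If $\Omega\times U'\Subset D$, then for every $k$ and all small $t\in\CC$,
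\begin{equation}\label{E:difference}
\int_{U'}\norm{h(\cdot,s+t)-h(\cdot,s)}^2_{C^k(\overline\Omega)}d\lambda(s)\le C_k\abs t^2 .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{L:interior}, the $z$-derivatives of $h$ and $h^{\bar\beta\alpha}$ are locally bounded. A locally bounded subharmonic function is in $W^{1,2}_\loc$, so Theorem~\ref{T:psh} gives \eqref{E:difference} with the $L^2$ norm on a slightly larger set in place of the $C^k$ norm. The last assertion of Lemma~\ref{L:interior} now gives \eqref{E:difference}. Thus the difference quotients in $s$ of every $z$-derivative of $h$ are bounded in $L^2_\loc$.
\end{proof}

\subsection{Horizontal lifts and geodesic curvatures}
Put $V=e^{(n+1)h}$ and $L=n+1-\Delta$. By Lemma~\ref{L:Sobolev} we may define
\[
v^\alpha=-h^{\bar\beta\alpha}h_{s\bar\beta},\qquad
v_H=\frac{\partial}{\partial s}+v^\alpha\frac{\partial}{\partial z^\alpha},\qquad
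Q=h_{\alpha\bar\beta}v^\alpha\overline{v^\beta}=-v^\alpha h_{\alpha\bar s}.
\]
These are smooth on almost every slice. The $z$-derivatives of $v^\alpha$ are in $L^2_\loc$, and those of $Q$ are in $L^1_\loc$. The components of $\bar\partial v_H$ are $\partial_{\bar\beta}v^\alpha$.

Differentiating \eqref{E:KE} in $s$ gives
\begin{equation}\label{E:linear}
Lh_s=0
\end{equation}
on almost every slice. The K\"ahler condition says that $Vh^{\bar\beta\alpha}$ is divergence free in each index. Hence $\partial_\alpha(Vv^\alpha)=-V\Delta h_s$, and \eqref{E:linear} can be written as
\begin{equation}\label{E:transport}
h_s+v^\alpha h_\alpha+\tfrac1{n+1}\partial_\alpha v^\alpha=0 .
\end{equation}

The geodesic curvature is the distribution $c(H)=h_{s\bar s}-Q$. We extend its action to $\cA_c$ by setting
\begin{equation}\label{E:pairing}
\inner{c(H),\psi}=-\int_D\big(h_s\psi_{\bar s}+Q\psi\big)\,d\lambda .
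\end{equation}

\begin{lemma}\label{L:positive}
The distribution $c(H)$ is a positive measure, and $\inner{c(H),\psi}\ge0$ for every nonnegative $\psi\in\cA_c$. If $c(H)=0$, then $\inner{c(H),\psi}=0$ for every $\psi\in\cA_c$.
\end{lemma}

\begin{proof}
For smooth functions $a^\alpha$, Theorem~\ref{T:psh} gives
\[
h_{s\bar s}+2\,\mathrm{Re}\,(a^\alpha h_{\alpha\bar s})+h_{\alpha\bar\beta}a^\alpha\overline{a^\beta}\ge0
\]
as a distribution. Letting $a^\alpha\to v^\alpha$ in $L^2_\loc$, we obtain $c(H)\ge0$. The regularizations of $\psi\in\cA_c$ by convolution converge to $\psi$ in $W^{1,2}$, and boundedly almost everywhere. So \eqref{E:pairing} passes to the limit, which proves the other assertions.
\end{proof}

\section{The geodesic curvature of a pseudoconvex family}\label{S:equation}

In this section we extend Schumacher's equation and deduce Theorem~\ref{T:estimate}.

\subsection{Schumacher's equation}
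Let $P=VL$. Its coefficients are in $\cA(D)$, so it maps $\cA_c$ to itself.

\begin{theorem}\label{T:equation}
For every $\psi\in\cA_c$,
\[
\inner{c(H),P\psi}=\int_D\abs{\bar\partial v_H}^2\psi V\,d\lambda .
\]
\end{theorem}

\begin{proof}
Write $f=h_s$. We have $P\psi=(n+1)V\psi-Vh^{\bar\beta\alpha}\psi_{\alpha\bar\beta}$. Since $Vh^{\bar\beta\alpha}$ is divergence free in each index, $P$ is formally symmetric on each slice for the bilinear pairing given by $d\lambda(z)$. Let $P'$ be the operator obtained by applying $\partial/\partial\bar s$ to the coefficients of $P$. Its leading coefficients are also divergence free, so it is formally symmetric on almost every slice.

By the product rule, $(P\psi)_{\bar s}=P(\psi_{\bar s})+P'\psi$. We integrate by parts on almost every slice, and then integrate in $s$, which is justified by \eqref{E:L2}. Since $Pf=0$, this gives
\[
\int_D f\,(P\psi)_{\bar s}\,d\lambda=\int_D\psi\,P'f\,d\lambda .
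\]
Using \eqref{E:linear} once more, we find
\[
P'f=V_{\bar s}Lf-V(h^{\bar\beta\alpha})_{\bar s}f_{\alpha\bar\beta}
=Vh^{\bar\beta\gamma}h_{\gamma\bar\delta\bar s}h^{\bar\delta\alpha}h_{\alpha\bar\beta s}
=V\abs{\partial\bar\partial f}^2,
\]
where $\partial\bar\partial$ is taken along the slice. Therefore
\begin{equation}\label{E:first}
\inner{c(H),P\psi}=-\int_D\big(\abs{\partial\bar\partial f}^2+LQ\big)\psi V\,d\lambda .
\end{equation}

It remains to compute $LQ$ on a slice where $f$ is smooth and $\Delta f=(n+1)f$. There $Q=|\bar\partial f|^2$ and $|\bar\partial v_H|=|\bar\nabla\bar\nabla f|$. The Bochner formula reads
\[
\Delta\abs{\bar\partial f}^2=\abs{\bar\nabla\bar\nabla f}^2+\abs{\partial\bar\partial f}^2
+2\,\mathrm{Re}\inner{\bar\partial\Delta f,\bar\partial f}+\mathrm{Ric}(\bar\partial f,\bar\partial f).
\]
The last two terms equal $2(n+1)Q$ and $-(n+1)Q$. So $LQ=-|\bar\partial v_H|^2-|\partial\bar\partial f|^2$, and the theorem follows from \eqref{E:first}.
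\end{proof}

\subsection{Proof of Theorem \ref{T:estimate}}
The change of variable $z\mapsto z-\sigma(s)$ takes $D$ to another pseudoconvex family. It preserves $h$, $c(H)$ and $\bar\partial v_H$, and it replaces $v^\alpha$ by $v^\alpha-d\sigma^\alpha/ds$. So we may assume that $\sigma=0$. The first term on the right of \eqref{E:estimate} is then $Q(0,s)$.

Let $\Omega\ni0$ be a smoothly bounded domain and $U'$ a disc such that $\Omega\times U'\Subset D$. Let $G^\Omega_s$ be the Dirichlet Green function of $L$ on $\Omega\subset D_s$ with respect to $dV_s$.

\begin{proposition}\label{P:local}
For every nonnegative $\chi\in C_c^\infty(U')$,
\begin{equation}\label{E:local}
\int\chi\,d\mu_\sigma\ge\int\chi\Big(Q(0,s)+\int_\Omega G^\Omega_s(0,\cdot)\abs{\bar\partial v_H}^2dV_s\Big)d\lambda(s).
\end{equation}
For every nonnegative $\phi\in C_c^\infty(\Omega)$ there is a constant $C$, independent of $\chi$, such that
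\begin{equation}\label{E:local2}
\inner{c(H),\chi(s)\phi(z)}\le C\int\chi\,d\mu_\sigma .
\end{equation}
\end{proposition}

\begin{proof}
For small $r>0$, let $\eta_r(z)$ be a nonnegative smooth function of integral one supported in $\{\abs z<r\}$. For each $s\in U'$ solve
\[
Pu=\eta_r\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\]
The solution $u=u(z,s)$ is positive in $\Omega$. Fix $r$. The maximum principle and the Schauder estimates (\cite[Chapter 6]{GT}) bound $u(\cdot,s)$ in each $C^k(\overline\Omega)$, uniformly in $s$. Applied to the difference of two solutions, they give
\[
\norm{u(\cdot,s')-u(\cdot,s)}_{C^k(\overline\Omega)}\le C\norm{h(\cdot,s')-h(\cdot,s)}_{C^{k+3}(\overline\Omega)} .
\]
Hence $u\in\cA(\Omega\times U')$ by \eqref{E:difference}.

For $\varepsilon>0$, choose a smooth convex function $\Theta$ with $\Theta(t)=0$ for $t\le\varepsilon/2$ and $\Theta(t)=t-\varepsilon$ for $t\ge3\varepsilon/2$. Put $\kappa(t)=t\Theta'(t)-\Theta(t)$. Then $0\le\Theta'\le1$ and $\kappa\ge0$, and $\kappa(t)=\varepsilon$ for $t\ge3\varepsilon/2$. The uniform gradient bound shows that $u<\varepsilon/2$ on a neighborhood of $\partial\Omega$ independent of $s$. So $\chi\Theta(u)$ and $\chi V\kappa(u)$ are in $\cA_c$. We compute
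\begin{align*}
P\Theta(u)&=\Theta'(u)Pu-(n+1)V\kappa(u)-V\Theta''(u)\abs{\partial u}^2\\
&\le\eta_r-(n+1)V\kappa(u).
\end{align*}
Theorem~\ref{T:equation} and Lemma~\ref{L:positive} now give
\begin{equation}\label{E:key}
\int_D\chi\Theta(u)\abs{\bar\partial v_H}^2V\,d\lambda+(n+1)\inner{c(H),\chi V\kappa(u)}\le\inner{c(H),\chi\eta_r}.
\end{equation}
Both terms on the left are nonnegative. The right side equals $\int\eta_r(h\chi_{s\bar s}-Q\chi)\,d\lambda$. By continuity in $z$, \eqref{E:L2} and dominated convergence,
\begin{equation}\label{E:rhs}
\lim_{r\to0}\inner{c(H),\chi\eta_r}=\int\chi\,d\mu_\sigma-\int\chi\,Q(0,s)\,d\lambda(s).
\end{equation}

To prove \eqref{E:local}, drop the second term of \eqref{E:key}, and let first $\varepsilon\to0$ and then $r\to0$. Since $u(z,s)\to G_s^\Omega(0,z)$ for $z\ne0$, Fatou's lemma gives the result.

To prove \eqref{E:local2}, we need a lower bound for $u$ that is independent of $r$. Fix $w\in C_c^\infty(\Omega)$ equal to $1$ near $0$. For small $r$,
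\[
\int_\Omega u\,Pw\,d\lambda(z)=\int_\Omega w\,\eta_r\,d\lambda(z)=1 .
\]
So the integral of $u(\cdot,s)$ over the support of $w$ is bounded below, uniformly in $r$ and $s$. Now $u$ is a nonnegative supersolution of a uniformly elliptic equation in divergence form, and $\Omega$ is connected. By the weak Harnack inequality (\cite[Theorem 8.18]{GT}), there is $\varepsilon>0$ such that $u\ge2\varepsilon$ on the support of $\phi$, for all $s\in U'$ and all small $r$. With this choice of $\varepsilon$ we have $\phi\le C(n+1)V\kappa(u)$. Then \eqref{E:local2} follows from Lemma~\ref{L:positive}, \eqref{E:key} and \eqref{E:rhs}.
\end{proof}

Since the slices are connected, every compact subset of a slice $D_s$ lies in a domain $\Omega$ as above, with $s\in U'$. The pairs $(\Omega,U')$ can be taken from a fixed countable collection. By \eqref{E:local}, the density of the absolutely continuous part of $\mu_\sigma$ dominates the expression in parentheses for almost every $s\in U'$. As $\Omega$ increases to $D_s$, the function $G_s^\Omega$ increases to $G_s$. This proves \eqref{E:estimate}. Covering $K$ by finitely many sets of the form $\{\phi>1\}\times U'$, we obtain \eqref{E:Harnack} from \eqref{E:local2}. The proof of Theorem~\ref{T:estimate} is complete.

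\section{Local triviality}

In this section we prove Theorems \ref{T:main} and \ref{T:singular}. In both proofs, the following lemma replaces the boundary estimates for $v_H$ used in \cite{Choi2}.

\begin{lemma}\label{L:flow}
Let $s(t)$, $0\le t\le1$, be a segment in $U$. Consider an equation $\dot z=X(z,t)$, $z\in D_{s(t)}$, where $X$ is holomorphic in $z$, measurable in $t$, and locally bounded by an integrable function of $t$. Suppose that its local flow maps are local isometries between the slices, and that one solution $x(t)$ exists on $[0,1]$. Then all solutions exist on $[0,1]$, and the flow is a biholomorphism from $D_{s(0)}$ onto $D_{s(1)}$.
\end{lemma}

\begin{proof}
By Carath\'eodory's theorem, the local flow exists, is unique, and is holomorphic in the initial point. Fix $R>0$, and let $K_t$ be the closed metric ball of radius $R$ about $x(t)$ in $D_{s(t)}$. It is compact, because the slice is complete.

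Given $t_0$, the flow $F$ from time $t_0$ to time $t$ is defined on a neighborhood of $K_{t_0}$ for all $t$ near $t_0$. It is injective, it preserves lengths, and $F(x(t_0))=x(t)$. Hence $F(K_{t_0})\subset K_t$. Conversely, take a path of length at most $R$ starting at $x(t)$. Its partial lifts by $F$ from $x(t_0)$ have length at most $R$, so they stay in the compact set $K_{t_0}$, and the whole path lifts. Thus $F(K_{t_0})=K_t$.

Finitely many such time intervals cover $[0,1]$. So the flow exists on $K_0$ for all $t$ and maps $K_0$ bijectively onto $K_t$. Since $R$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}
If (iii) holds, then fact (a) of Section~\ref{S:prelim} shows that $h$ is harmonic along the image of each $\{z\}\times U$. This is (i). If (i) holds, then $\mu_\sigma=0$, and (ii) follows from \eqref{E:Harnack}.

Assume (ii). We first show that $v_H$ is holomorphic. By Theorem~\ref{T:equation} and Lemma~\ref{L:positive}, we have $\partial_{\bar\beta}v^\alpha=0$ on almost every slice. Fix an index $\gamma$ and $\theta\in C_c^\infty(D)$, and put
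\[
\psi^{\bar\beta}=\theta h^{\bar\beta\gamma},\qquad \psi=\partial_{\bar\beta}\psi^{\bar\beta}.
\]
These functions are in $\cA_c$, and $h_{\alpha\bar\beta}\psi^{\bar\beta}=\theta\delta^\gamma_\alpha$. Using $v^\alpha h_{\alpha\bar\beta}=-h_{s\bar\beta}$ and then integrating by parts in $\overline{z^\beta}$, we get
\begin{align*}
\int_D v^\gamma\theta_{\bar s}\,d\lambda
&=\int_D\Big(v^\alpha h_{\alpha\bar\beta\bar s}\psi^{\bar\beta}-h_{s\bar\beta}(\psi^{\bar\beta})_{\bar s}\Big)d\lambda\\
&=\int_D\big(-v^\alpha h_{\alpha\bar s}\psi+h_s\psi_{\bar s}\big)d\lambda
=-\inner{c(H),\psi}=0 .
\end{align*}
Thus $v^\gamma$ satisfies all the Cauchy-Riemann equations in the sense of distributions. So $v_H$ agrees almost everywhere with a holomorphic vector field, which we again call $v_H$.

Next we show that its flow is isometric. Let $z=F(\zeta,s)$ be a local holomorphic flow with $F(\zeta,s_1)=\zeta$, and let $J=\det(\partial F/\partial\zeta)$. Then $J_s=(\partial_\alpha v^\alpha)J$. The real function
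\begin{equation}\label{E:pullback}
\tilde h(\zeta,s)=h(F(\zeta,s),s)+\tfrac1{n+1}\log\abs J^2
\end{equation}
is plurisubharmonic and belongs to $W^{1,2}_\loc$. By \eqref{E:transport}, $\tilde h_s=0$ almost everywhere. So $\tilde h$ agrees almost everywhere with each of its small translates in $s$. Plurisubharmonic functions which agree almost everywhere are equal, and hence $\tilde h$ does not depend on $s$. Taking the complex Hessian in $\zeta$, we see that $F(\cdot,s)$ is a local isometry for every $s$.

Each point of $U$ has a disc neighborhood $U_1$ over which some integral curve of $v_H$ is a graph. By Lemma~\ref{L:flow}, applied to the segments in $U_1$, every integral curve over $U_1$ extends to a graph over $U_1$. Therefore each leaf of $v_H$ is a covering of $U$. Since $U$ is simply connected, each leaf is a graph over $U$. Let $\Phi(\zeta,s)$ be the point over $s$ on the leaf through $(\zeta,s_0)$. This is a holomorphic bijection from $D_{s_0}\times U$ to $D$, which proves (iii).

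Finally, if $\sigma$ is as in (i), then \eqref{E:estimate} shows that $v_H$ is tangent to the graph of $\sigma$. So this graph is a leaf. \qed

\subsection{Proof of Theorem \ref{T:singular}}
We may assume that $\sigma=0$. Since $U$ is connected, it suffices to treat the case where $U$ is a square with sides parallel to the axes. The absolutely continuous part of $\mu_\sigma$ vanishes, so \eqref{E:estimate} gives
\begin{equation}\label{E:ae}
\partial_{\bar\beta}v^\alpha=0\ \text{ on }D_s,\qquad v^\alpha(0,s)=0
\end{equation}
for almost every $s$. Now $v_H$ need not be holomorphic in $s$, so we integrate it along real lines.

Parametrize a horizontal or vertical line by $s(t)=a+et$, where $e=1$ or $e=\sqrt{-1}$. Call the line \emph{good} if it has the following two properties in $U$.
\begin{itemize}
\item[(1)] Equations \eqref{E:transport} and \eqref{E:ae} hold for almost every $t$.
\item[(2)] Whenever $B$ is a ball and $T$ is an interval with $B\times s(T)\Subset D$, the map $t\mapsto h(\cdot,s(t))$ is absolutely continuous from $T$ to each $C^k(\overline B)$. Its derivative is $eh_s+\bar eh_{\bar s}$, and $\norm{h_s}_{C^k(\overline B)}\in L^2(T)$.
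\end{itemize}
Almost every horizontal line and almost every vertical line is good. For (1) this is Fubini's theorem. For (2), regularize $h$ by radial convolution in $s$. The regularizations converge to $h$ at every point, since $h$ is subharmonic in $s$. By Lemma~\ref{L:Sobolev}, they also converge locally in $W^{1,2}$ as functions of $s$ with values in any Sobolev space $W^{k,2}(B)$. By Fubini's theorem, a subsequence converges in $W^{1,2}(T;W^{k,2}(B))$ on almost every line. Only countably many boxes and values of $k$ have to be considered, so (2) follows from the Sobolev embedding.

On a good line consider the equation $\dot z^\alpha=e\,v^\alpha(z,s(t))$. It has the solution $z=0$, and the Jacobian $J$ of its local flow satisfies
\begin{equation}\label{E:Jacobian}
\dot J=e\,(\partial_\alpha v^\alpha)J .
\end{equation}
The function $\tilde h$ defined as in \eqref{E:pullback} is absolutely continuous in $t$, and by \eqref{E:transport} its derivative is
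\[
2\,\mathrm{Re}\Big(e\big(h_s+v^\alpha h_\alpha+\tfrac1{n+1}\partial_\alpha v^\alpha\big)\Big)=0 .
\]
So the local flow is isometric. By Lemma~\ref{L:flow}, all pointed slices over a good line are biholomorphic. Each good horizontal line meets each good vertical line. Hence there are a set $E\subset U$ of full measure and a domain $\Omega\ni0$ such that $(D_s,0)\cong(\Omega,0)$ for all $s\in E$.

Now let $s_0\in U$ be arbitrary, and let $\{z_i\}$ be a dense sequence in $D_{s_0}$. By upper semicontinuity and the mean value inequality, the average of $\abs{h(z_i,s)-h(z_i,s_0)}$ over $\{\abs{s-s_0}<r\}$ tends to $0$ with $r$. So we can choose $s_j\in E$ with $s_j\to s_0$ and $h(z_i,s_j)\to h(z_i,s_0)$ for every $i$. Lemma~\ref{L:limit} gives $(D_{s_0},0)\cong(\Omega,0)$. This proves the first assertion.

By H.~Cartan's theorem, the group of automorphisms of $\Omega$ fixing $0$ is a compact Lie group. If it contains no circle, then it has a finite order $q$. In that case choose biholomorphisms $F_s:(\Omega,0)\to(D_s,0)$, and put
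\[
j(s)=\big(\det F_s'(0)\big)^q .
\]
This does not depend on the choice of $F_s$. By fact (a),
\begin{equation}\label{E:j}
h(0,s)=h_\Omega(0)-\tfrac{2}{q(n+1)}\log\abs{j(s)},
\end{equation}
so $\abs j$ is locally bounded above and away from zero. By \eqref{E:Jacobian}, $j$ is absolutely continuous on each good line, with
\[
\frac{dj}{dt}=e\,q\,(\partial_\alpha v^\alpha)(0,s)\,j .
\]
Integrating this along horizontal lines, starting from one good vertical line, shows that $j$ is measurable. By \eqref{E:L2}, it then belongs to $W^{1,2}_\loc(U)$. Comparing the cases $e=1$ and $e=\sqrt{-1}$, we find $j_{\bar s}=0$. So $j$ agrees almost everywhere with a holomorphic function without zeros, and \eqref{E:j} gives $\mu_\sigma=0$. \qed

\section{Proofs of the corollaries}

\subsection{Proof of Corollary \ref{C:Riemann}}
We may take $p=0$. Recall that $g$ is negative and plurisubharmonic, and that $g(z)-\log\abs z$ is bounded on $\Omega\setminus\{0\}$ (\cite{Klimek}). The set $W=\{(z,s):\abs s<1,\ sz\in\Omega\}$ is pseudoconvex. The function
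\[
\Gamma(z,s)=g(sz)-\log\abs s
\]
is plurisubharmonic on $W\setminus\{s=0\}$ and locally bounded above on $W$, so it extends plurisubharmonically to $W$. Since $\Gamma(z,\cdot)$ is subharmonic, $\Gamma(z,0)=\limsup_{s\to0}\Gamma(z,s)$. The set $\{\Gamma<0\}$ is bounded and pseudoconvex, and it contains the zero section.

Remark~\ref{R:connected} now provides a pseudoconvex family $D$ over the unit disc with
\[
D_0=I,\qquad D_s=s^{-1}\Omega_{\abs s}\quad(s\ne0).
\]
Here $\Omega_r$ is the component of $\{g<\log r\}$ which contains $0$. For $s\neq0$,
\[
h(0,s)=h_{\Omega_{\abs s}}(0)+\tfrac{2n}{n+1}\log\abs s .
\]
The function $h(0,s)$ is subharmonic and radial, so it is nondecreasing in $\abs s$. Its value at $0$ is $h_I(0)$. Since $\Omega_r$ increases to $\Omega$, its limit as $\abs s\to1$ is $h_\Omega(0)$, by fact (b). This proves the inequality.

If equality holds, then $h(0,s)$ is constant. By Theorem~\ref{T:main}, $(\Omega_r,0)\cong(I,0)$ for every $r<1$. By Lemma~\ref{L:limit}, $(\Omega,0)\cong(I,0)$.

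Conversely, a biholomorphism $F$ maps the indicatrix by the linear map $F'(p)$. So by fact (a), the difference $h_\Omega(p)-h_I(0)$ is a biholomorphic invariant of $(\Omega,p)$. It vanishes at the center of a balanced pseudoconvex domain, because such a domain is its own indicatrix. \qed

\subsection{Proof of Corollary \ref{C:linear}}
In a unitary flat bundle, the sets of vectors of length less than $\varepsilon$ are locally pseudoconvex. This gives one direction.

For the other, cover $S$ by finitely many discs $U_i$ such that, near $\Sigma$ and over a neighborhood of $\overline{U_i}$, the submersion is the projection from a product with a ball and $\Sigma=\{z=0\}$. Take a locally pseudoconvex neighborhood of $\Sigma$ which is small enough to lie in these charts. Let $D$ be the union of the components of its slices which meet $\Sigma$. By Remark~\ref{R:connected}, $D$ is a pseudoconvex family over each $U_i$.

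By fact (a), the functions $e^{(n+1)h(0,s)}$ define a metric on $\det N$ with locally bounded weights. Its curvature is a negative multiple of the positive measure $\mu_\sigma$. Since $\deg N\ge0$, this measure vanishes. Theorem~\ref{T:main} therefore identifies $(D,\Sigma)$ over each $U_i$ with $(\Omega,0)\times U_i$. We may use the same $\Omega$ for all $i$, because $S$ is connected.

The transition maps are holomorphic families $k_s$ in the compact group $\mathcal K$ of automorphisms of $(\Omega,0)$. The matrix $k_s'(0)$ is holomorphic in $s$ and unitary for the K\"ahler-Einstein metric at $0$, so it is locally constant. By Cartan's uniqueness theorem, $k_s$ is locally constant. Cartan's average
\[
\Lambda(z)=\int_{\mathcal K}k'(0)^{-1}k(z)\,dk
\]
with respect to Haar probability measure satisfies $\Lambda'(0)=\mathrm{Id}$ and $\Lambda\circ k=k'(0)\Lambda$. On a small metric ball about $0$, it is injective and converts all the transition maps into the locally constant unitary matrices $k_s'(0)$. These are the transition functions of $N$. \qed

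\subsection{Proof of Corollary \ref{C:splitting}}
The potential of the unit ball is $-\log(1-\abs z^2)$. By fact (a),
\[
h(\sigma(s),s)\le-\tfrac1{n+1}\log\abs{\det T_s'(0)}^2 .
\]
So $h(\sigma(s),s)$ is a subharmonic function on $\CC$ which is bounded above by $o(\log\abs s)$ at infinity. Such a function is constant, and Theorem~\ref{T:main} applies. \qed

\section{A remark on the hypotheses}

Pseudoconvexity of the total space cannot be omitted from Theorem~\ref{T:main}. For $\abs s<1$, let $D_s$ be the image of the unit disc under $\zeta\mapsto\zeta/(1-\bar s\zeta)$. This is a smooth family of round discs with $h(0,s)=0$. A trivialization preserving the zero section would have to be $\zeta\mapsto a\zeta/(1-\bar sa\zeta)$ with $a$ holomorphic of modulus one, hence constant. This map is not holomorphic in $s$.

The second alternative in Theorem~\ref{T:singular} does occur. Let $\Omega$ be a bounded balanced pseudoconvex domain, and let $\varphi$ be a locally bounded subharmonic function. Then $D=\{(z,s):e^{\varphi(s)}z\in\Omega\}$ is a pseudoconvex family with
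\[
h(0,s)=h_\Omega(0)+\tfrac{2n}{n+1}\varphi(s).
\]
For $\varphi=\max(0,\mathrm{Re}\,s)$, the measure $\mu_\sigma$ of the zero section is singular and nonzero. For $\varphi=\varepsilon\log^+\abs s$, the zero section is the only section over $\CC$, so the family is not a product. Hence the growth condition in Corollary~\ref{C:splitting} is sharp.

Boundedness of the slices was used, through fact (c), to obtain estimates that are locally uniform in $s$. We do not know whether it can be dropped.

\begin{question}
Let $X\to U$ be a holomorphic submersion from a Stein manifold onto a disc, whose fibers are connected and carry complete K\"ahler-Einstein metrics with Ricci curvature $-(n+1)$. Suppose that the induced metric on $K_{X/U}$ is flat along one section. Is $X$ a product?
\end{question}

\end{document}
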